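# Weak and strong plurifine plurisubharmonicity are different

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge2$ there is a weakly plurifinely plurisubharmonic function in $\mathbb C^n$ which is not strongly plurifinely plurisubharmonic, even plurifinely locally. It is the negative of a bounded plurisubharmonic function without the Brelot property. A finite weakly plurifinely plurisubharmonic function is plurifinely locally a uniform limit of continuous plurisubharmonic functions if and only if it has the Brelot property. Weakly plurifinely holomorphic functions always have this property, and they are smooth on suitable plurifine neighborhoods. It follows that they have weakly plurifinely holomorphic derivatives and obey an inverse function theorem, and that composition with them preserves strong plurifine plurisubharmonicity.

*Mathematics Subject Classification.* 31C40, 32U05, 32U15.

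*Keywords.* Plurifine topology, plurifinely plurisubharmonic function, Brelot property, plurifinely holomorphic function.

## 1. Introduction

The plurifine topology $\mathcal F$ on $\mathbb C^n$ is the coarsest topology making every plurisubharmonic (psh) function continuous. El Kadiri, Fuglede and Wiegerinck [EFW] studied two extensions of plurisubharmonicity to $\mathcal F$-open sets. The *weak* one is defined by restriction to complex lines. The *strong* one is defined by decreasing limits of $\mathcal F$-cpsh functions, which are $\mathcal F$-locally uniform limits of continuous psh functions. They proved that strong implies weak, that the two agree for $n=1$, and that the weak class is stable under composition with weakly $\mathcal F$-holomorphic maps. They left open whether the two classes coincide for $n\ge2$, cf. also [W]. The closest result known to us is due to El Kadiri and Wiegerinck [EKW, Theorem 2.17]: a weakly $\mathcal F$-psh function is $\mathcal F$-cpsh outside an $\mathcal F$-closed pluripolar set.

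Our main result is that the two classes differ in every dimension $n\ge2$ (Theorem 4.1). We construct a bounded psh function $\psi$ such that both $\psi$ and $-\psi$ are weakly $\mathcal F$-psh on an $\mathcal F$-open set, while $-\psi$ is not strongly $\mathcal F$-psh in any $\mathcal F$-neighborhood of a certain point of that set. Thus the exceptional set in [EKW] cannot be dispensed with, even if decreasing nets are allowed.

To recognize that a function is not strongly $\mathcal F$-psh we need a necessary condition which survives passage to decreasing nets. It is obtained in Section 3, together with a characterization: a finite weakly $\mathcal F$-psh function is $\mathcal F$-cpsh exactly when it has the Brelot property (Theorem 3.1). This answers Question 1 of El Marzguioui and Wiegerinck [EW] affirmatively. Their Question 2, whether the Brelot property always holds, is answered negatively by $\psi$.

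In Section 5 we show that a weakly $\mathcal F$-holomorphic function agrees $\mathcal F$-locally with a $C^k$-function satisfying the Cauchy–Riemann equations there (Theorem 5.1). This settles the questions on partial derivatives and inverse functions raised in [EFW, Section 4]. It also gives the composition theorem of [EFW] for strongly $\mathcal F$-psh functions, with a strong conclusion (Theorem 5.2). We do not decide whether weakly $\mathcal F$-*holomorphic* functions are strongly so.

Several tools are adapted from earlier work. Lemma 3.2 is a plurifine version of Gauthier's localization theorem [G], for the class of psh functions on compact sets studied by Poletsky [P]. Lemma 4.2 is a form of the approximation by divisors of Duval and Sibony [DS]. The lacunary polynomials in Lemma 4.3 follow the disc constructions of Bu and Schachermayer [BS] and of Poletsky. The use of nested thin tubes around curves goes back to Wermer [We].

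## 2. Definitions and preliminaries

Topological terms without the prefix $\mathcal F$ refer to the Euclidean topology. We write $\mathbb D$ for the unit disc and $\mathbb T$ for its boundary, and $\Omega$ always denotes an $\mathcal F$-open set. For a compact set $Y\subset\mathbb C^n$, let $S_0(Y)$ consist of the restrictions to $Y$ of finite continuous psh functions defined near $Y$, and let $S(Y)$ be its uniform closure.

**Definition 2.1** (cf. [EFW, Definitions 2.2 and 2.6]). A function $f$ on $\Omega$ is

(i) *$\mathcal F$-cpsh* if each point has a compact $\mathcal F$-neighborhood $K\subset\Omega$ with $f|K\in S(K)$;

(ii) *strongly $\mathcal F$-psh* if it is the pointwise limit of a decreasing net of $\mathcal F$-cpsh functions on $\Omega$;

(iii) *weakly $\mathcal F$-psh* if it is $\mathcal F$-upper semicontinuous, $<+\infty$, and finely hypoharmonic on $L\cap\Omega$ for each complex line $L$;

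(iv) *weakly $\mathcal F$-holomorphic* if it is $\mathcal F$-continuous and finely holomorphic on each $L\cap\Omega$.

We say that $f$ has the *Brelot property at $p$* if $f|K$ is continuous for some compact $\mathcal F$-neighborhood $K\subset\Omega$ of $p$.

We use the following facts from [EFW].

**(A)** Weak $\mathcal F$-plurisubharmonicity is an $\mathcal F$-local property. It is preserved by sums, finite maxima and uniform limits, and it implies $\mathcal F$-continuity. Strongly $\mathcal F$-psh functions have it. On a Euclidean open set, a bounded weakly $\mathcal F$-psh function is psh. (Section 2 of [EFW].)

**(B)** If $E\subset\Omega$ is $\mathcal F$-closed and pluripolar, then a finite $\mathcal F$-continuous function on $\Omega$ which is weakly $\mathcal F$-psh on $\Omega\setminus E$ is weakly $\mathcal F$-psh on $\Omega$. (Theorem 3.7.)

**(C)** A weakly $\mathcal F$-holomorphic map is continuous for the plurifine topologies, and composition with it preserves weak $\mathcal F$-plurisubharmonicity. (Theorems 2.10(a) and 4.6.)

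The sets $\{z\in B:\varphi_0(z)>0\}$, with $B$ a ball and $\varphi_0$ psh on $B$, form a base for $\mathcal F$ [W, Proposition 2.1]. Hence compact $\mathcal F$-neighborhoods form a neighborhood base at each point. Moreover, given an $\mathcal F$-neighborhood $K$ of $p$ and $\eta>0$, there are a ball $B$ about $p$ and a psh function $\varphi$ on $B$ with
$$-1\le\varphi\le0,\qquad \varphi(p)>-\eta,\qquad \varphi=-1\ \text{ on } B\setminus K. \tag{2.1}$$
Indeed, normalize $\varphi_0(p)=1$, shrink $B$ so that $\varphi_0<1+\eta$, and put $\varphi=\varphi_0^+/(1+\eta)-1$. We call $\varphi$ a *cut-off for $(K,p,\eta)$*. The next lemma is the gluing argument of [EW, Theorem 3.1].

**Lemma 2.2.** *Let $K\subset\Omega$ be compact, and let $\varphi:B\to[-1,0]$ be psh on a ball $B$, with $\varphi=-1$ on $B\setminus K$. Let $g$ be finite and weakly $\mathcal F$-psh on $\Omega$, and suppose that $|g-c|<\tau/4$ on $K\cap B$ for some constants $c$ and $\tau>0$. Then $g+\tau\varphi$ agrees on $\{\varphi\ge-\frac12\}$ with a bounded psh function on $B$.*

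*Proof.* Put $c'=c-3\tau/4$. Define $U=\max\{g+\tau\varphi,c'\}$ on $K\cap B$ and $U=c'$ on $B\setminus K$. Then $U$ is weakly $\mathcal F$-psh on $\{\varphi>-1\}\subset K$, and constant on the $\mathcal F$-open sets $B\setminus K$ and $\{z\in\Omega\cap B:g+\tau\varphi<c'\}$. These three sets cover $B$, so $U$ is psh by (A). On $\{\varphi\ge-\frac12\}$ we have $g+\tau\varphi>c'$. ∎

## 3. A characterization of $\mathcal F$-cpsh functions

**Theorem 3.1.** *Let $f:\Omega\to\mathbb R$ be weakly $\mathcal F$-psh.*

(a) *$f$ is $\mathcal F$-cpsh if and only if it has the Brelot property at every point of $\Omega$.*

(b) *Suppose that every point of $\Omega$ has an $\mathcal F$-open neighborhood on which $f$ is strongly $\mathcal F$-psh. Then $f|Y\in S(Y)$ for every compact set $Y\subset\Omega$ on which $f$ is continuous.*

In particular, if each $z\in\Omega$ has a compact $\mathcal F$-neighborhood $K_z\subset\Omega$ on which $f$ is continuous, then $f|K_z\in S(K_z)$. This is the statement asked for in [EW, Question 1].

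For a compact set $Y$, let $P(Y)$ be the set of bounded upper semicontinuous functions $u$ on $Y$ with the following property: for every continuous $b>u$ there is $s\in S_0(Y)$ with $u<s<b$. By Dini's theorem these are the bounded limits of decreasing sequences in $S_0(Y)$. Consequently $P(Y)$ is a convex cone, stable under restriction to compact subsets, under uniform limits, and under bounded limits of decreasing nets. By regularization it contains the restrictions of bounded psh functions defined near $Y$. Its continuous members are exactly the elements of $S(Y)$.

**Lemma 3.2.** *Let $u$ be bounded and upper semicontinuous on a compact set $Y$. If each $p\in Y$ has a compact $\mathcal F$-neighborhood $K$ such that $u|K\cap Y\in P(K\cap Y)$, then $u\in P(Y)$.*

*Proof.* For continuous $b>u$, let $\hat b$ be the supremum of the upper directed family $\{s\in S_0(Y):s<b\}$. It is bounded and lower semicontinuous. It suffices to show that always $\hat b\ge u$. For then, applying this to $b$ minus a small constant, we get $\hat b>u$, and compactness provides $s$ with $u<s<b$.

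Suppose that $u-\hat b$ is positive somewhere. For small $\eta>0$, the upper semicontinuous function $u-\hat b+\eta|z|^2$ attains its maximum on $Y$ at a point $p$ where $m:=u(p)-\hat b(p)>0$. With $\ell(z)=2\eta\operatorname{Re}\langle z-p,p\rangle$ this means that
$$u+\ell-m\le\hat b-\eta|z-p|^2\qquad\text{on }Y.$$
Let $K$ be as in the hypothesis, and let $\varphi$ be a cut-off for $(K,p,\frac14)$. Choose $r>0$ so that $\varphi$ is defined near $\overline B(p,r)$ and $|\ell|<m/2$ on this ball. Put $\tau=\min\{m,\eta r^2\}$ and $X=K\cap Y\cap\overline B(p,r)$.

By compactness there is $s\in S_0(Y)$ with $s<b$ and $u+\ell-m<s-\eta|z-p|^2+\tau/2$ on $Y$. Since $u|X\in P(X)$, there is $g\in S_0(X)$ with $g>u$ on $X$ such that
$$g<b,\qquad g+\ell-m<s-\eta|z-p|^2+\tau/2 \tag{3.1}$$
on $X$. Choose a bounded open set $W\supset X$ such that $g$ is continuous and psh near $\overline W$ and (3.1) holds on $\overline W\cap Y$. Put
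$$W'=W\cap B(p,r),\qquad y=g+\ell-m+\tau(\varphi+\tfrac12).$$

At a point $z\in Y\cap\partial W'$, either $|z-p|=r$, or $z\notin K$ and so $\varphi(z)=-1$. In both cases $y(z)<s(z)$ by (3.1). Since $y-s$ is upper semicontinuous, the same inequality holds at all points of $\partial W'$ close to $Y$. Therefore the function $s'$, equal to $\max\{s,y\}$ in $W'$ and to $s$ elsewhere, is psh near $Y$.

On $W'\cap Y$ we have $y<b-m/2+\tau/2\le b$. Thus $s'<b$ on $Y$, and regularization gives $s'\le\hat b$. But $s'(p)\ge y(p)>u(p)-m=\hat b(p)$, a contradiction. ∎

*Proof of Theorem 3.1.* (a) Necessity is clear. Conversely, let $f$ be continuous on the compact $\mathcal F$-neighborhood $K\subset\Omega$ of $p$. Let $\varphi$ be a cut-off for $(K,p,\frac14)$, defined on $B(p,2r)$. Then
$$K_1=\{z\in\overline B(p,r):\varphi(z)\ge-\tfrac12\} \tag{3.2}$$
is a compact $\mathcal F$-neighborhood of $p$ contained in $K$.

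Fix $\tau>0$. Each $x\in K_1$ is the center of a ball $B'\subset B(p,2r)$ with $|f-f(x)|<\tau/4$ on $K\cap B'$. By Lemma 2.2, $f+\tau\varphi$ agrees on $K_1\cap B'$ with a bounded psh function on $B'$. Lemma 3.2 gives $f+\tau\varphi\in P(K_1)$. Letting $\tau\to0$, we obtain $f\in P(K_1)$, and hence $f\in S(K_1)$.

(b) Fix $p\in Y$. On an $\mathcal F$-open neighborhood $O$ of $p$, the function $f$ is the limit of a decreasing net $(g_\alpha)$ of $\mathcal F$-cpsh functions. Discard all indices except those beyond a fixed $\alpha_0$, so that $f\le g_\alpha\le g_{\alpha_0}$. Since $f$ and $g_{\alpha_0}$ are finite and $\mathcal F$-continuous, there are a compact $\mathcal F$-neighborhood $K\subset O$ of $p$ and a number $\tau$ with $|g_\alpha|<\tau/4$ on $K$ for all $\alpha$. Take $\varphi$ and $K_1$ as in (3.2), and put $X=K_1\cap Y$. By Lemma 2.2, each $g_\alpha+\tau\varphi$ is bounded and upper semicontinuous on $X$.

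We claim that
$$J_\nu:=\tau\varphi+\nu f\in P(X),\qquad \nu=0,1,2,\dots.$$
This is clear for $\nu=0$. Assume it for $\nu$. The function
$$g_\alpha+J_\nu=(g_\alpha+\tau\varphi)+\nu f$$
is bounded and upper semicontinuous on $X$, because $f|X$ is continuous. Every point of $X$ has a compact $\mathcal F$-neighborhood $L$ with $g_\alpha|L\in S(L)$, and then $g_\alpha+J_\nu\in P(L\cap X)$. By Lemma 3.2, $g_\alpha+J_\nu\in P(X)$. Passing to the limit along the net gives $J_{\nu+1}\in P(X)$, which proves the claim.

Now $J_\nu/\nu\to f$ uniformly on $X$, so $f\in P(K_1\cap Y)$. As $p$ was arbitrary, Lemma 3.2 yields $f\in P(Y)$. Being continuous, $f|Y$ belongs to $S(Y)$. ∎

## 4. A weakly $\mathcal F$-plurisubharmonic function which is not strongly so

**Theorem 4.1.** *Let $n\ge2$. There exist a bounded psh function $\psi$ on the unit ball of $\mathbb C^n$ and a point $p$ of the $\mathcal F$-open set $\Omega=\{\psi>-\frac12\}$ such that:*

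(a) *$\psi$ and $-\psi$ are weakly $\mathcal F$-psh on $\Omega$;*

(b) *$-\psi$ is not strongly $\mathcal F$-psh on any $\mathcal F$-open neighborhood of $p$ in $\Omega$;*

(c) *$\psi$ does not have the Brelot property at $p$.*

The function $\psi$ will be a limit of functions $\psi_k$ which, outside a thin tube around an analytic disc, are pluriharmonic wherever they exceed a constant close to $-2$. Along most of the disc, $\psi_k$ stays close to $|x|^2$. For the passage from one disc to the next we need two lemmas. The first replaces a psh function by one of the form $q^{-1}\log|h|$.

**Lemma 4.2** (cf. [DS]). *Let $U$ be continuous and psh on a ball $B'$, and let $B$ be a smaller concentric ball. Let $C\subset\overline B$ be a compact set near which $U$ is pluriharmonic, and let $\varepsilon>0$. Then there are an integer $q\ge1$ and a holomorphic function $h$ near $\overline B$ such that $V=q^{-1}\log|h|$ satisfies*
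$$V\le U+\varepsilon\ \text{ on }\overline B,\qquad V\ge U-\varepsilon\ \text{ on }C.$$

*Proof.* Write $B=B(0,R)$ and $\Sigma=\operatorname{supp}dd^cU$. Choose $\delta>0$ such that $\overline B(0,R+4\delta)\subset B'$, $\operatorname{dist}(C,\Sigma)>2\delta$, and $|U(x)-U(y)|<\varepsilon/2$ whenever $x,y\in\overline B(0,R+4\delta)$ and $|x-y|\le2\delta$. Put $B_1=B(0,R+2\delta)$.

Let $U_\delta(x)$ be the mean of $U$ over $B(x,\delta)$. Then $U_\delta$ is continuous and psh near $\overline B_1$, and $U_\delta\ge U$, with equality exactly where $\operatorname{dist}(x,\Sigma)\ge\delta$. Take a smooth function $\chi$ with $0\le\chi\le1$, equal to $0$ where $\operatorname{dist}(x,\Sigma)\le\delta/4$ and to $1$ where $\operatorname{dist}(x,\Sigma)\ge\delta/2$. There is $\gamma>0$ such that $U_\delta\ge U+\gamma$ on $\overline B_1\cap\operatorname{supp}d\chi$.

Cover $\overline B_1\cap\operatorname{supp}\chi$ by finitely many balls $D_j\subset B'\setminus\Sigma$, and write $U=\operatorname{Re}g_j$ on $D_j$ with $g_j$ holomorphic. On $D_j\cap D_k$ we have $g_j-g_k=ic_{jk}$ for a real constant $c_{jk}$. Choose nonnegative $\chi_j\in C_0^\infty(D_j)$ with $\sum\chi_j=\chi$ on $B_1$. Given $\eta\in(0,1)$, Dirichlet's approximation theorem provides arbitrarily large integers $q$ with $|e^{iqc_{jk}}-1|<\eta$ for all $j,k$. Below, $A$ denotes constants independent of $q$ and $\eta$.

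Put $H=\sum\chi_je^{qg_j}$. On $B_1\cap D_k$,
$$He^{-qg_k}=\chi+\sum_j\chi_j\,(e^{iqc_{jk}}-1). \tag{4.1}$$
Hence $|H|\le e^{qU_\delta}$ and $|\bar\partial H|\le A(e^{-q\gamma}+\eta)e^{qU_\delta}$ on $B_1$. By Hörmander's theorem [H, Theorem 4.4.2] there is a holomorphic function $h$ on $B_1$ with
$$\int_{B_1}|h-H|^2e^{-2qU_\delta}\le A(e^{-q\gamma}+\eta)^2. \tag{4.2}$$
In particular $\int_{B_1}|h|^2e^{-2qU_\delta}\le A$. The mean value inequality on balls of radius $\delta$ now gives $|h|\le Ae^{q(U+\varepsilon/2)}$ on $\overline B$.

There is $\delta'\in(0,\delta)$ such that each ball $B(x,\delta')$ with $x\in C$ lies in some $D_k$. On such a ball, $\chi=1$ and $U_\delta=\operatorname{Re}g_k$. By (4.1) and (4.2), the holomorphic function $he^{-qg_k}-1$ has $L^2$-norm at most $A(e^{-q\gamma}+\eta)$ there. If $\eta$ is small and $q$ is large, it follows that $|h|\ge\frac12e^{qU}$ on $C$. For large $q$ both assertions hold. ∎

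The second lemma is the key step. After a change of parameter, a subharmonic function of one variable is approximately the restriction to $w=0$ of a psh function $\Phi(t,w)$ whose mass on the hypersurface $|w|=\rho$ lies entirely where $\Phi$ is very negative.

**Lemma 4.3.** *Let $G\subset\mathbb C$ be a bounded open set containing $0$, let $v$ be bounded, continuous and subharmonic on $G$, and let $\varepsilon>0$. There is a polynomial $\pi$ with $\pi(0)=0$ and $\pi(\overline{\mathbb D})\subset G$ such that the set*
$$Z=\{t\in\mathbb T:\operatorname{dist}(\pi(t),\partial G)\ge\varepsilon\}$$
*has normalized length $<\varepsilon$, and such that the following holds. For every $\rho\in(0,1)$ there is a continuous psh function $\Phi$ on $\mathbb C^2$ satisfying, for $|t|\le1$ and $|w|\le1$:*

(a) *$\Phi(t,w)\le v(\pi(t))+\varepsilon$ and $\Phi(t,0)\ge v(\pi(t))-\varepsilon$;*

(b) *if $|w|=\rho$ and $\Phi(t,w)>-3$, then $\Phi$ is pluriharmonic near $(t,w)$.*

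*Proof.* We may assume that $\varepsilon<\min\{1,\operatorname{dist}(0,\partial G)\}$. Write $G_c=\{\zeta\in G:\operatorname{dist}(\zeta,\partial G)\ge c\}$ and $M=4+\sup|v|$. Let $\tilde v$ be smooth and subharmonic near $G_{\varepsilon/8}$, with $|\tilde v-v|<\varepsilon/4$ on that set. Let $\kappa:\mathbb C\to[0,1]$ be continuous, equal to $1$ on $G_\varepsilon$ and to $0$ off $G_{\varepsilon/2}$. Let $r>0$ be small. The constants in the $O$-terms below depend only on $G$, $\varepsilon$ and $\tilde v$.

We use the following observation.

$(*)$ *If $a\in C(\overline{\mathbb D})$, then for all large $n$ the function $t^na(t)$ is within $r^3$ on $\overline{\mathbb D}$ of a polynomial, whose order of vanishing at $0$ tends to infinity with $n$.*

Indeed, take $t^na_0(t)$, where $a_0$ is a Laurent polynomial with $|a-a_0|<r^3$ on $\mathbb T$, and hence at all points of $\overline{\mathbb D}$ near $\mathbb T$. On compact subsets of $\mathbb D$, both $t^na$ and $t^na_0$ tend uniformly to $0$.

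*Step 1: construction of $\pi$.* Start with $\pi_0=0$ and $s_0=0$. Suppose that $\pi_{j-1}$ and $s_{j-1}<1$ are given, and put $\kappa_j=\kappa\circ\pi_{j-1}$. For a large integer $n_j$, use $(*)$ to choose a polynomial $P_j$, vanishing at $0$ to an order greater than $\max\{0,\deg\pi_{j-1}\}$, with
$$|P_j-r\kappa_jt^{n_j}|\le r^3\quad\text{on }\overline{\mathbb D}.$$
Set $\pi_j=\pi_{j-1}+P_j$. We stop at the first index $N$ for which $\{t\in\mathbb T:\pi_N(t)\in G_\varepsilon\}$ has normalized length $<\varepsilon$, and we put $\pi=\pi_N$.

By induction, $\pi_j(\overline{\mathbb D})\subset G_{\varepsilon/2-r-jr^3}$ as long as this subscript is positive. By orthogonality, each step increases the squared $L^2(\mathbb T)$-norm of $\pi_j$ by at least $\varepsilon r^2/4$. Since $G$ is bounded, it follows for small $r$ that the process stops with $N=O(r^{-2})$, and that all $\pi_j$ map $\overline{\mathbb D}$ into $G_{\varepsilon/4}$.

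We now specify how large $n_j$ has to be. Taylor's formula gives, on $\overline{\mathbb D}$,
$$\tilde v\circ\pi_j-\tilde v\circ\pi_{j-1}=\operatorname{Re}(a_jt^{n_j}+b_jt^{2n_j})+d_j|t|^{2n_j}+O(r^3), \tag{4.3}$$
where
$$a_j=2r\kappa_j\,\tilde v_\zeta\circ\pi_{j-1},\qquad b_j=r^2\kappa_j^2\,\tilde v_{\zeta\zeta}\circ\pi_{j-1},\qquad d_j=r^2\kappa_j^2\,\tilde v_{\zeta\bar\zeta}\circ\pi_{j-1}.$$
These functions do not depend on $n_j$, and $0\le d_j=O(r^2)$. Choose a polynomial $f_j$ with $|\operatorname{Re}f_j-d_j-2r^3|\le r^3$ on $\mathbb T$. Then $r^3\le\operatorname{Re}f_j=O(r^2)$ on $\overline{\mathbb D}$. Put
$$\alpha_j=\operatorname{Re}f_j+n_j\log|t|,\qquad \beta_j=\operatorname{Re}f_j+n_j'\log|t|.$$
The parameters $n_j$, $n_j'$ and $s_j$ are chosen in this order.

- Take $n_j$ so large that the first term on the right of (4.3) is within $2r^3$ of a harmonic polynomial, which is possible by $(*)$. Require also that $\alpha_j\le0$ and $|t|^{2n_j}\le r$ for $|t|\le s_{j-1}$.
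- The set $\{t\in\overline{\mathbb D}:\alpha_j\le r^3/2\}$ is compact and misses $\mathbb T$. Take $n_j'>n_j$ so large that $\beta_j\le-M$ on this set.
- Take $s_j\in(s_{j-1},1)$ so close to $1$ that the three functions $d_j|t|^{2n_j}$, $\alpha_j^+$, $\beta_j^+$ differ by at most $4r^3$ for $s_j\le|t|\le1$.

These three functions are $O(r^2)$ on $\overline{\mathbb D}$, and they differ by $O(r^3)$ unless $s_{j-1}<|t|<s_j$. For a given $t$, this exception occurs for at most one $j$. Summing (4.3) therefore produces a total error $O(Nr^3+r^2)=O(r)$. For small $r$ we obtain a real harmonic polynomial $h$ such that
$$\Big|v\circ\pi-h-\sum_{j=1}^N\alpha_j^+\Big|\le\frac\varepsilon2,\qquad \Big|v\circ\pi-h-\sum_{j=1}^N\beta_j^+\Big|\le\frac\varepsilon2\qquad\text{on }\overline{\mathbb D}. \tag{4.4}$$

*Step 2: construction of $\Phi$.* Given $\rho$, let $m$ be a large integer and put $A_j=t^{mn_j}e^{mf_j}$, so that $m^{-1}\log|A_j|=\alpha_j$. Define
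$$\Phi(t,w)=h(t)+\sum_{j=1}^N\max\Big\{\frac1m\log|1+wA_j(t)|,\ \beta_j(t)-\frac{\varepsilon}{2N}\Big\}.$$
This function is psh. It is finite and continuous, since the two entries of a maximum are never both $-\infty$.

For $|t|,|w|\le1$ the $j$-th maximum is at most $\alpha_j^++m^{-1}\log2$. For $w=0$ it is at least $\beta_j^+-\varepsilon/2N$. Thus (a) follows from (4.4) when $m\ge2N/\varepsilon$.

Let $|t|\le1$ and $|w|=\rho$. If $\alpha_j(t)>r^3/2$, then $|wA_j(t)|\ge\rho e^{mr^3/2}\ge2$ for large $m$, and so
$$\frac1m\log|1+wA_j(t)|\ge\alpha_j(t)+\frac1m\log\frac\rho2>\beta_j(t)-\frac\varepsilon{2N}.$$
The required size of $m$ does not depend on $(t,w)$. Consequently, if in some maximum the first entry fails to exceed the second, then $\alpha_j(t)\le r^3/2$ for that $j$. That maximum is then at most $-M$, and estimating the other terms as before we get $\Phi(t,w)\le v(\pi(t))+\varepsilon-M\le-3$.

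So if $\Phi(t,w)>-3$, the first entry is strictly the larger one in every maximum. Near $(t,w)$ we then have $\Phi=h+m^{-1}\sum\log|1+wA_j|$, with no vanishing factor. This proves (b). ∎

We now work in $\mathbb C^2$, with points denoted by $x$. For $k\ge0$ put
$$\varepsilon_k=\frac{2^{-k}}{1000},\qquad B_k=B(0,1+2^{-k}),\qquad M_0=2,\qquad M_{k+1}=M_k-3\varepsilon_k.$$
Thus $\sum\varepsilon_k=1/500$ and $1<M_k\le2$. Let $B$ be the unit ball.

**Proposition 4.4.** *There exist polynomial automorphisms $\Theta_k$ of $\mathbb C^2$ fixing $0$, with inverses $(t_k,w_k)$, and associated sets*
$$T_k=\{|t_k|\le1,\ |w_k|\le\delta_k\},\qquad N_0=\mathbb C^2,\qquad N_k=\{|w_k|<\rho_k\}\quad(k\ge1),$$
*where $\delta_k,\rho_k>0$. There exist further continuous functions $\psi_k:\overline B_k\to[-M_k,5]$, psh in $B_k$, with $\psi_0=|x|^2$, and pluriharmonic functions $\omega_{k+1}$ on $\mathbb C^2$. With $\gamma_k(t)=\Theta_k(t,0)$, they satisfy for all $k\ge0$:*

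1. *If $|t|=1$ and $\gamma_k(t)\in\overline B_k$, then $\psi_k(\gamma_k(t))=-M_k$.*
2. *$\psi_k$ is pluriharmonic near each point of $B_k\setminus N_k$ at which $\psi_k>-M_k$.*
3. *$\psi_{k+1}\le\psi_k+5\varepsilon_k$ on $\overline B_{k+1}$, and $\psi_{k+1}\ge\psi_k$ on $\overline B_{k+1}\setminus(N_k\cup N_{k+1})$.*
4. *$T_{k+1}\subset T_k$, $\ \omega_{k+1}\le0$ on $T_{k+1}$, $\ \omega_{k+1}(0)\ge-\varepsilon_k^2$, and $\psi_{k+1}\ge\psi_k+\omega_{k+1}-5\varepsilon_k$ on $T_{k+1}\cap\overline B_{k+1}$.*
5. *There is a negative psh function $u_{k+1}$ on $B$ with $u_{k+1}\le-1$ on $B\cap N_{k+1}$ and $\int_B|u_{k+1}|\le4^{-k}$.*

*Proof.* Take $\Theta_0(t,w)=(3t,w)$ and $\delta_0=1$. Then (1) and (2) are vacuous for $k=0$. Suppose that stage $k$ has been constructed, and write $\varepsilon=\varepsilon_k$. The bound $\psi_{k+1}\le5$ will follow from (3), since $\psi_0\le4$. Fix concentric balls $B_{k+1}\Subset B'\Subset B''\Subset B_k$.

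*The new disc.* Put $G=\{\zeta\in\mathbb D:\gamma_k(\zeta)\in B_k\}$ and $v=\psi_k\circ\gamma_k$, a continuous function on $\overline G$. By (1), each $\zeta\in\partial G$ satisfies $\gamma_k(\zeta)\in\partial B_k$ or $v(\zeta)=-M_k$. Hence there is $\varepsilon'\in(0,\varepsilon^2/20)$ such that, for $\zeta\in G$,
$$\operatorname{dist}(\zeta,\partial G)<\varepsilon'\ \Longrightarrow\ \gamma_k(\zeta)\notin B''\ \text{ or }\ v(\zeta)<-M_k+\varepsilon. \tag{4.5}$$
Apply Lemma 4.3 with $\varepsilon'$ to obtain $\pi$ and $Z$. Since $Z$ is compact and has normalized length $<\varepsilon'$, there is a real harmonic polynomial $\omega(t)$ with $\omega\le0$ on $\overline{\mathbb D}$, $\omega\le-10$ on $Z$, and $\omega(0)\ge-20\varepsilon'\ge-\varepsilon^2$.

For a small $\sigma>0$ define the automorphism
$$\Theta_{k+1}(t,w)=\Theta_k(\pi(t)+w,\ \sigma t).$$
From now on we use $(t,w)=(t_{k+1},w_{k+1})$ as coordinates on $\mathbb C^2$, and we set $\omega_{k+1}=\omega(t)$. Put
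$$T=\{|t|\le1,\ |w|\le\rho_{k+1}\},\qquad \Gamma=T\cap\{|t|=1\}.$$
Choose first $\sigma$ and then $\rho_{k+1}<1$ so small that the following hold:

- $T\subset T_k\cap B_k$, and $|\psi_k-v(\pi(t))|<\varepsilon$ on $T$;
- at each point of $\Gamma\cap B'$, either $t\in Z$ or $v(\pi(t))<-M_k+\varepsilon$, which is possible by (4.5);
- (5) holds for $u_{k+1}=\log(|w|/c)\big/\log(c/\rho_{k+1})$, where $c=1+\sup_B|w|$.

*An auxiliary function.* Put $s=3\varepsilon+a\log(|w|/\rho_{k+1})$, with $a>0$ so small that $s\le4\varepsilon$ on $B_k$. Choose $\rho\in(0,\rho_{k+1})$ such that $s\le-10$ for $|w|\le\rho$. Let $\Phi$ be given by Lemma 4.3 for this $\rho$, and put $\Psi=\Phi+\omega$. Then
$$\Psi<\psi_k+2\varepsilon\ \text{ on }T,\qquad \Psi<-M_k+2\varepsilon\ \text{ on }\Gamma\cap B'. \tag{4.6}$$
Define
$$U=\begin{cases}\max\{\psi_k+s,\ -M_k+2\varepsilon,\ \Psi\}&\text{on }B'\cap T,\\ \max\{\psi_k+s,\ -M_k+2\varepsilon\}&\text{on }B'\setminus T.\end{cases}$$
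We have $s=3\varepsilon$ for $|w|=\rho_{k+1}$. So by (4.6), $\Psi$ is strictly smaller than one of the other two entries at each point of $B'\cap\partial T$. Therefore $U$ is continuous and psh on $B'$. Also $U\le\psi_k+4\varepsilon$.

Consider the compact sets
$$C_1=\{x\in\overline B_{k+1}\setminus(N_k\cup N_{k+1}):\psi_k\ge-M_k+\varepsilon\},$$
$$C_2=\{x\in\overline B_{k+1}\cap T:|w|=\rho,\ \Psi\ge-M_k+3\varepsilon\}.$$
On $C_1$ we have $s\ge3\varepsilon$, so $U=\psi_k+s$ near $C_1$. This function is pluriharmonic there by (2). By (4.6), $C_2$ misses $\Gamma$ and thus lies in the interior of $T$. On $C_2$ we have $\psi_k+s\le-5$, so $U=\Psi$ near $C_2$. Since $\Phi\ge\Psi>-3$ on $C_2$, this function is pluriharmonic there by Lemma 4.3(b).

Lemma 4.2 now gives $V=q^{-1}\log|h|$ with
$$V\le U+\varepsilon\ \text{ on }\overline B_{k+1},\qquad V\ge U-\varepsilon\ \text{ on }C_1\cup C_2.$$

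*The new function.* Let $T'=\{|t|\le1,\ |w|\le\rho\}$, and define
$$\psi_{k+1}=\begin{cases}\max\{V,\ -M_{k+1},\ \Psi-2\varepsilon\}&\text{on }\overline B_{k+1}\cap T',\\ \max\{V,\ -M_{k+1}\}&\text{on }\overline B_{k+1}\setminus T'.\end{cases}$$
A point of $\overline B_{k+1}\cap\partial T'$ either lies in $C_2$, and then $\Psi-2\varepsilon<V$, or satisfies $\Psi<-M_k+3\varepsilon$, and then $\Psi-2\varepsilon<-M_{k+1}$. So $\psi_{k+1}$ is continuous, and psh in $B_{k+1}$. It remains to check (1) and (2) for $k+1$, and (3) and (4) for $k$.

(1) At a point of $\overline B_{k+1}$ with $|t|=1$ and $w=0$, (4.6) gives $U=-M_k+2\varepsilon$. Hence $V\le-M_{k+1}$ there, and also $\Psi-2\varepsilon<-M_{k+1}$.

(2) Since $T'\subset N_{k+1}$, near the points in question we have $\psi_{k+1}=V$ and $h\ne0$.

(3) Each of the three entries defining $\psi_{k+1}$ is at most $\psi_k+5\varepsilon$. On $C_1$ we have $V\ge\psi_k+s-\varepsilon>\psi_k$. At the other points outside $N_k\cup N_{k+1}$ we have $\psi_k<-M_{k+1}\le\psi_{k+1}$.

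(4) For $|t|\le1$ and $w=0$, Lemma 4.3(a) gives
$$\Psi-2\varepsilon\ge v(\pi(t))+\omega-3\varepsilon>\psi_k+\omega-4\varepsilon.$$
By continuity, $\Psi-2\varepsilon\ge\psi_k+\omega-5\varepsilon$ on $T_{k+1}$ if $\delta_{k+1}<\rho$ is small enough. The other assertions in (4) hold by construction. ∎

*Proof of Theorem 4.1.* Let first $n=2$. By (3), the functions $\psi_k+5\sum_{l\ge k}\varepsilon_l$ decrease on $B$. They are bounded below by $-2$, so $\psi=\lim\psi_k$ is bounded and psh on $B$. Moreover $\psi_k\ge\psi-\frac1{100}>-M_k$ on $\Omega=\{\psi>-\frac12\}$.

*Proof of* (a). By (5), $u=\sum_{k\ge1}ku_k$ is psh on $B$ and not identically $-\infty$, and $u\le-k$ on $B\cap N_k$. For an integer $L\ge1$, the $\mathcal F$-open set $O_L=\Omega\cap\{u>-L\}$ therefore misses $N_k$ for all $k\ge L$. For such $k$, the function $\psi_k$ is pluriharmonic near $O_L$ by (2), and $0\le\psi_{k+1}-\psi_k\le5\varepsilon_k$ on $O_L$ by (3). Hence $\psi_k\to\psi$ uniformly on $O_L$.

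By (A), $-\psi$ is weakly $\mathcal F$-psh on $\bigcup_LO_L=\Omega\setminus\{u=-\infty\}$. It is finite and $\mathcal F$-continuous on $\Omega$, so by (B) it is weakly $\mathcal F$-psh on all of $\Omega$. So is $\psi$, being psh.

*Proof of* (b). Define pluriharmonic functions and compact sets by
$$\chi_k=\sum_{l<k}\frac{\omega_{l+1}}{\varepsilon_l},\qquad Y_k=\{x\in T_k:|x|\le\tfrac12,\ \chi_k(x)\ge-1\},\qquad Y=\bigcap_kY_k.$$
By (4), every term of $\chi_k$ is $\le0$ on $T_k$, and $\chi_k(0)\ge-\frac1{500}$. Thus the $Y_k$ decrease and contain $0$. On $Y_k$ we have $\omega_{l+1}\ge-\varepsilon_l$ for $l<k$, and so $|\psi_{l+1}-\psi_l|\le6\varepsilon_l$ by (3) and (4). Consequently
$$\big|\psi_k-|x|^2\big|\le\tfrac6{500}\qquad\text{on }Y_k, \tag{4.7}$$
and $\psi_k\to\psi$ uniformly on $Y$. In particular $Y\subset\Omega$, and $\psi|Y$ is continuous.

We claim that $-\psi|Y\notin S(Y)$. Otherwise, by (4.7), there is a continuous psh function $g$ near $Y$ with
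$$\big|g+|x|^2\big|<\tfrac1{50}$$
on $Y$. For some large $k$, $g$ is then defined near $Y_k$ and satisfies the same inequality on $Y_k$. The compact set $\Delta=\{t\in\overline{\mathbb D}:\gamma_k(t)\in Y_k\}$ contains $0$, and it misses $\mathbb T$ by (1) and (4.7). Since $\gamma_k(\overline{\mathbb D})\subset T_k$, each $t\in\partial\Delta$ satisfies $|\gamma_k(t)|=\frac12$ or $\chi_k(\gamma_k(t))=-1$. The function $y=(g+\chi_k)\circ\gamma_k$ is subharmonic near $\Delta$, and
$$y<-\tfrac14+\tfrac1{50}\ \text{ on }\partial\Delta,\qquad y(0)>-\tfrac1{50}-\tfrac1{500}.$$
This contradicts the maximum principle and proves the claim. By Theorem 3.1(b), there is a point $p\in\Omega$ as in (b).

*Proof of* (c). If $\psi$ were continuous on a compact $\mathcal F$-neighborhood $K\subset\Omega$ of $p$, then $-\psi$ would be $\mathcal F$-cpsh on the $\mathcal F$-interior of $K$ by Theorem 3.1(a). This contradicts (b).

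For $n>2$, regard $\psi$ as a function of the first two variables and use the point $(p,0)$. Assertion (a) persists by (C). Assertions (b) and (c) persist because $\mathcal F$-neighborhoods, $\mathcal F$-cpsh functions and decreasing nets restrict to the subspace $\mathbb C^2\times\{0\}$. ∎

## 5. Smoothness of weakly $\mathcal F$-holomorphic functions, and composition

In contrast with Theorem 4.1(c), weakly $\mathcal F$-holomorphic functions have the Brelot property at every point, and much more. We rely on Fuglede's description of the case $n=1$, see [F1, Théorème 11] and [F2]. It says that a function is finely holomorphic if and only if each point has a fine neighborhood on which it agrees with a $C^1$-function whose $\bar\partial$-derivative vanishes on that neighborhood.

**Theorem 5.1.** *Let $f$ be weakly $\mathcal F$-holomorphic on $\Omega\subset\mathbb C^n$, and let $p\in\Omega$ and $k\ge1$. There are a compact $\mathcal F$-neighborhood $K\subset\Omega$ of $p$ and a function $\tilde f\in C^k(\mathbb C^n)$ such that*
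$$\tilde f=f\quad\text{and}\quad D^\alpha\bar\partial\tilde f=0\quad(|\alpha|<k)\qquad\text{on }K.$$
*Conversely, a $C^1$-function whose $\bar\partial$-derivative vanishes on an $\mathcal F$-open set is weakly $\mathcal F$-holomorphic there.*

*Proof.* The converse follows by restriction to lines. For the direct statement, put $\eta=1/(16(2n+k+1))$. We may assume that $|f|<1$ on a compact $\mathcal F$-neighborhood $K_0\subset\Omega$ of $p$. Let $\varphi$ be a cut-off for $(K_0,p,\eta)$. After a dilation, $\varphi$ is defined on $B(p,3)$. Put
$$K=\overline B(p,1)\cap\{\varphi\ge-\eta\},\qquad E=\{\varphi\le-\tfrac14\}.$$

*A Sobolev extension of $f$.* Take a smooth function $\theta$ on $\mathbb R$ with $\theta=0$ on $]-\infty,-\frac12]$ and $\theta=1$ on $[-\frac14,\infty[$. Define $g=\theta(\varphi)f$ on $K_0\cap B(p,3)$, and $g=0$ on the rest of $B(p,3)$. By Lemma 2.2, applied to $\operatorname{Re}f$ and $\operatorname{Im}f$, there are bounded psh functions $U_1,U_2$ such that
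$$g=\theta(\varphi)\big(U_1+iU_2-4(1+i)\varphi\big).$$
Bounded subharmonic functions belong to $W^{1,2}_{\rm loc}$, and every point is a Lebesgue point for them. Hence the same is true of $g$.

Moreover $\bar\partial g=0$ almost everywhere off $E$. Indeed, on almost every line $L$ parallel to a coordinate axis, $g$ is of class $W^{1,2}_{\rm loc}$. By Fuglede's description and the quasi-Lindelöf property, $L\cap B(p,3)\setminus E$ is covered, up to a polar set, by countably many compact sets on each of which $g$ agrees with a $C^1$-function with vanishing $\bar\partial$-derivative. The derivatives of two Sobolev functions agree almost everywhere on the set where the functions agree.

*The size of $E$ near $K$.* We claim that
$$\operatorname{vol}(E\cap B(x,\rho))\le C\rho^{1/(8\eta)}\qquad(x\in K,\ 0<\rho\le\tfrac14). \tag{5.1}$$
For a unit vector $e$, the function $v(\zeta)=\varphi(x+\zeta e)$ is subharmonic and $\le0$ on $\mathbb D$, and $v(0)\ge-\eta$. Let $\mu$ be the part of its Riesz measure in $\{|\zeta|<2\rho\}$, and let $m$ be the mass of $\mu$. The Riesz decomposition gives $m\le\eta/\log(1/2\rho)$. Adding to $v$ the Green potential of $\mu$ yields a function $\le0$ which is harmonic for $|\zeta|<2\rho$ and $\ge-\eta$ at $0$. By Harnack's inequality,
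$$v(\zeta)\ge-3\eta-\int\log\frac2{|\zeta-a|}\,d\mu(a)\qquad(|\zeta|<\rho).$$
As $\eta\le1/24$, the integral is at least $\frac18$ wherever $v\le-\frac14$. If $m=0$ there are no such points. Otherwise Jensen's inequality gives
$$\int_{\mathbb D}\exp\Big(\frac1m\int\log\frac2{|\zeta-a|}\,d\mu(a)\Big)\,dA(\zeta)\le C.$$
So $\{|\zeta|<\rho:v\le-\frac14\}$ has area at most $Ce^{-1/(8m)}\le C(2\rho)^{1/(8\eta)}$. Integration over the lines through $x$ gives (5.1). By the Cauchy–Schwarz inequality,
$$\int_{B(x,\rho)}|\bar\partial g|\le C\rho^{2n+k+1}\qquad(x\in K,\ 0<\rho\le\tfrac14). \tag{5.2}$$

*Patching of regularizations.* Let $\kappa$ be a radial smoothing kernel supported in the unit ball, and write $\kappa_\rho=\rho^{-2n}\kappa(\cdot/\rho)$ and $g_\rho=g*\kappa_\rho$. The function $\kappa_{1/2}-\kappa$ is radial with integral $0$, so it equals $\Delta\lambda$ for a smooth function $\lambda$ supported in the closed unit ball. With the same scaling for $\lambda$,
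$$g_{\rho/2}-g_\rho=4\rho^2\sum_j(\bar\partial_jg)*(\partial_j\lambda_\rho).$$
By (5.2), at points within distance $\rho\le\frac18$ of $K$ we have
$$|D^\alpha(g_{\rho/2}-g_\rho)|\le C_\alpha\rho^{k+2-|\alpha|},\qquad |D^\alpha\bar\partial g_\rho|\le C_\alpha\rho^{k+1-|\alpha|}. \tag{5.3}$$
Let $\rho_\nu=2^{-\nu}$. Choose smooth functions $\theta_\nu$, equal to $1$ near $K$ and supported within distance $\rho_\nu$ of $K$, with $|D^\alpha\theta_\nu|\le C_\alpha\rho_\nu^{-|\alpha|}$. By (5.3), the series
$$\tilde f=\theta_3g_{\rho_3}+\sum_{\nu\ge3}\theta_\nu\,(g_{\rho_{\nu+1}}-g_{\rho_\nu})$$
converges in $C^k(\mathbb C^n)$. Each partial sum agrees near $K$ with the corresponding $g_{\rho_\nu}$. Hence, on $K$, we have $\tilde f=\lim g_{\rho_\nu}=g=f$, and $D^\alpha\bar\partial\tilde f=\lim D^\alpha\bar\partial g_{\rho_\nu}=0$ for $|\alpha|<k$. ∎

For a weakly $\mathcal F$-holomorphic function $f$, let $\partial_jf$ denote its fine complex derivative along lines parallel to the $j$-th axis.

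**Theorem 5.2.** *Let $h=(h_1,\dots,h_m):\Omega\to\mathbb C^m$ be weakly $\mathcal F$-holomorphic on $\Omega\subset\mathbb C^n$.*

(a) *The partial derivatives $\partial_jh_l$ are weakly $\mathcal F$-holomorphic on $\Omega$.*

(b) *If $m=n$ and $\det(\partial_jh_l(p))\ne0$, then $h$ maps some $\mathcal F$-open neighborhood of $p$ bijectively onto an $\mathcal F$-open set, and the inverse map is weakly $\mathcal F$-holomorphic.*

(c) *If $f$ is $\mathcal F$-cpsh (resp. strongly $\mathcal F$-psh) on an $\mathcal F$-open set $\Omega'\subset\mathbb C^m$, then $f\circ h$ is $\mathcal F$-cpsh (resp. strongly $\mathcal F$-psh) on $h^{-1}(\Omega')$.*

*Proof.* Fix $p\in\Omega$. Theorem 5.1 with $k=2$ gives a compact $\mathcal F$-neighborhood $K$ of $p$ and a $C^2$-map $\tilde h$ equal to $h$ on $K$, such that $\bar\partial\tilde h$ and its first derivatives vanish on $K$. Let $K'$ be the $\mathcal F$-interior of $K$.

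(a) On $K'$ we have $\partial_jh_l=\partial_j\tilde h_l$. The right-hand side is a $C^1$-function whose $\bar\partial$-derivative vanishes on $K'$, so the converse part of Theorem 5.1 applies.

(b) The map $\tilde h$ is a $C^2$-diffeomorphism of a ball $B_1$ about $p$ onto an open set. Let $\Lambda$ be its inverse, and put $O=K'\cap B_1$. The differential of $\Lambda$ is complex linear on $h(O)$. By Theorem 5.1 it therefore suffices to show that $h(O)$ is $\mathcal F$-open.

Let $x\in O$. Choose a compact $\mathcal F$-neighborhood $K_1\subset O$ of $x$, and a cut-off $\varphi$ for $(K_1,x,\frac14)$ on a ball $B_2\subset B_1$. The form $d\varphi$ has locally square integrable coefficients and vanishes off $K_1$, and $d\Lambda$ is complex linear on $h(K_1)$. Hence $d^c(\varphi\circ\Lambda)=\Lambda^*d^c\varphi$ almost everywhere on $\tilde h(B_2)$, and so
$$dd^c(\varphi\circ\Lambda)=\Lambda^*dd^c\varphi.$$
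The positive current $dd^c\varphi$ is supported in $K_1$. Its pull-back is again positive, by the complex linearity of $d\Lambda$ on $h(K_1)$. Thus $\varphi\circ\Lambda$ agrees almost everywhere with a psh function. Both functions equal their own essential upper limit at each point, so they coincide. Consequently $\{\varphi\circ\Lambda>-1\}$ is an $\mathcal F$-neighborhood of $h(x)$, and it is contained in $h(K_1)\subset h(O)$.

(c) Let $f$ be $\mathcal F$-cpsh. By (A) and (C), $f\circ h$ is finite and weakly $\mathcal F$-psh on $h^{-1}(\Omega')$. If $h(p)\in\Omega'$, choose a compact $\mathcal F$-neighborhood $L\subset\Omega'$ of $h(p)$ on which $f$ is continuous. Since $h|K$ is continuous, the set $K\cap h^{-1}(L)$ is compact and $f\circ h$ is continuous on it. By (C), this set is an $\mathcal F$-neighborhood of $p$. So $f\circ h$ has the Brelot property at every point, and it is $\mathcal F$-cpsh by Theorem 3.1(a). The strong case follows by composing a decreasing net of $\mathcal F$-cpsh functions with $h$. ∎

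Under the hypotheses of (c), [EFW, Theorem 2.10(b)] concludes only that $f\circ h$ is weakly $\mathcal F$-psh. By Theorem 4.1, being strongly $\mathcal F$-psh is a strictly stronger property when $n\ge2$.
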